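\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\m}{\mathfrak m}

\begin{document}
\title{Special groups, rational sections and semi-local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that an algebraic group $G$ over a field $k$ has no non-split
torsors over field extensions of $k$. Z.~Reichstein and D.~Tossici proved
that $G$ then has none over semi-local $k$-algebras either. For finite $k$
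their proof goes through the classification of quasi-split special groups.
We give a short proof that treats all fields at once and uses no structure
theory of reductive groups. The idea is to choose a rational section of
$\GL_n \to \GL_n/G$ over $k(t)$, and then to replace $t$ by a parameter of
a regular local ring.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. By an algebraic group we mean a $k$-group scheme $G$ of
finite type, which need not be smooth, affine or connected. A $G$-torsor over
a $k$-scheme $Y$ is a $Y$-scheme with a right $G$-action that is isomorphic to
$Y \times_k G$ locally in the fppf topology. It is split if it has a section.
For a $k$-algebra $S$, the notation $\Tors(S,G)=1$ means that all $G$-torsors
over $\Spec(S)$ are split. Local and semi-local rings are not assumed to be
Noetherian.

Special groups go back to J.-P.~Serre~\cite{serre}, who required their torsors
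over varieties to be Zariski locally trivial. Later authors often impose a
condition only on torsors over fields. The two conventions were reconciled by
Z.~Reichstein and D.~Tossici~\cite[Theorem 1.1]{rt}, whose theorem we
reprove here.

\begin{thm}[Reichstein--Tossici] \label{thm.main1}
For any field $k$ and any algebraic group $G$ over $k$, each of the conditions
below implies the other two.

\smallskip
(1) $\Tors(K,G)=1$ for all field extensions $K/k$.

\smallskip
(2) $\Tors(R,G)=1$ for all local $k$-algebras $R$.

\smallskip
(3) $\Tors(S,G)=1$ for all semi-local $k$-algebras $S$.
\end{thm}

As in~\cite{rt}, a group satisfying (1) will be called ``(1)-special''.

We know of two earlier routes to Theorem~\ref{thm.main1}. The proof
in~\cite{rt} uses a general position argument when $k$ is infinite. When $k$ is
finite, it divides out the unipotent radical and uses the fact that reductive
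$k$-groups are quasi-split. It then applies M.~Huruguen's classification of
quasi-split special groups~\cite{huruguen}, which builds on A.~Grothendieck's
classification~\cite{grothendieck}, and J.-L.~Colliot-Th\'el\`ene's description
of special tori. The resulting pieces ($\SL_n$, $\Sp_{2n}$, Weil restrictions,
tori and unipotent groups) are handled one at a time. The second route, once $G$
is known to be smooth and affine, is to apply the Grothendieck--Serre conjecture
to the torsor $\GL_n \to \GL_n/G$. The required case is a deep theorem;
see~\cite{cto, fp, panin} and, for all smooth groups over all fields,~\cite{bcs}.

Our proof uses none of these results and does not distinguish between finite
and infinite fields. We deduce Theorem~\ref{thm.main1} in
Section~\ref{sect.main1} from the following special case, which is proved
directly in Section~\ref{sect.main2} by induction on $\dim(R)$.

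\begin{thm} \label{thm.main2}
Let $G$ be a (1)-special closed subgroup of $\GL_n$. Then the map
$\GL_n(R) \to (\GL_n/G)(R)$ is surjective for every regular local
$k$-algebra $R$.
\end{thm}

Several ideas are borrowed. The use of the torsor $\GL_n \to \GL_n/G$ and of
translations on its base comes from~\cite{serre} and~\cite[Section 4]{rt}.
The cancellation of a denominator in Lemma~\ref{lem.key} was suggested by
J.~Banecki's work on retract rational varieties over infinite
fields~\cite[Lemma 2.4]{banecki}. The step that appears to be new is to pass to
$k(t)$ and then substitute a regular parameter $a \in R$ for $t$. This turns the
denominator into a power of $a$ times a unit, and so reduces the problem over
$R$ to the problem over $R/aR$.

\section{Preliminaries on (1)-special groups} \label{sect.prelim}

Apart from faithfully flat descent and basic scheme theory, we need only the
following classical facts. Subgroups are understood to be subgroup schemes.

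\smallskip
(A) If $H$ is a closed subgroup of an algebraic group $\Gamma$, then the fppf
quotient $\Gamma/H$ is a separated $k$-scheme of finite type, smooth if $\Gamma$
is smooth, and $\Gamma \to \Gamma/H$ is an $H$-torsor. In particular, this map
is affine (respectively, smooth) if $H$ is. The same holds for
$H \backslash \Gamma$. Every affine algebraic group is a closed subgroup of some
$\GL_n$. See~\cite[Sections 2 and 3]{brion}.

\smallskip
(B) (Chevalley) A smooth connected algebraic group over an algebraically closed
field is an extension of an abelian variety by an affine group~\cite{conrad}.

\smallskip
(C) Let $A$ be an abelian variety over an algebraically closed field. All
rational maps $\mathbb A^m \dashrightarrow A$ are constant, and if $A \neq 0$,
then $A$ has a non-zero point of finite order~\cite[Sections 3 and 8]{milne}.

\smallskip
(D) A regular local ring $(R,\m)$ is a domain, and for
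$a \in \m \setminus \m^2$ the ring $R/aR$ is regular of dimension
$\dim(R)-1$~\cite[Theorems 14.2 and 14.3]{matsumura}.

\smallskip
(E) Over a semi-local ring, finitely generated projective modules of constant
rank are free~\cite[II.5.3, Proposition 5]{bourbaki}.

\smallskip
The next proposition is contained in~\cite[Proposition 2.3]{rt}, and we prove it
anew. Part (a) follows the strategy of~\cite[Section 4.1]{serre} and~\cite{rt},
except that we take the full preimage of a finite subgroup of an abelian variety
instead of lifting that subgroup. Proving (a) first lets us obtain (b) without
the essential dimension bound used in~\cite{rt}.

\begin{prop} \label{prop.prelim}
Suppose $G$ is (1)-special.

\smallskip
(a) $G$ is affine.

\smallskip
(b) For any closed embedding $G \hookrightarrow \GL_n$, the projection
$\pi \colon \GL_n \to \GL_n/G$ has a section $s$ over a dense open subscheme
$U$. Moreover, $\pi$ is smooth.
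\end{prop}

\begin{proof}
(a) Condition (1) is preserved by extending $k$, and affineness descends, so we
may take $k$ to be algebraically closed. Let $G'$ be the identity component of
$G_{\rm red}$. By (B), there is a quotient map $p \colon G' \to A$ onto an
abelian variety, with affine kernel. It is enough to show that $A=0$. Indeed,
$G_{\rm red}$ is then a finite disjoint union of translates of the affine
scheme $G'$, and a Noetherian scheme with affine reduction is affine.

Let $C \subset A(k)$ be a finite subgroup and set $H = p^{-1}(C)$. Since $p$ is
an affine morphism, $H$ is affine. Embed $H$ in $\GL_m$, and let
$E \to \Spec(K)$ be the generic fiber of $\GL_m \to \GL_m/H$. Thus $E$ is an
$H$-torsor, and it is an integral scheme with function field $k(\GL_m)$.

The induced sheaf $G$-torsor $E \times^H G$ is a scheme, by descent for affine
morphisms: the map $E \times^H G \to (H \backslash G)_K$ given by
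$[z,g] \mapsto Hg$ is fppf locally the affine morphism
$G_K \to (H \backslash G)_K$. Hence $E \times^H G$ is split by (1), and we get
an $H$-equivariant $k$-morphism
\[ f \colon E \longrightarrow E \times^H G \simeq G_K \longrightarrow G . \]
As $E$ is integral, after a left translation by an element of $G(k)$ we may
assume that $f$ factors through $G'$. By (C), $p \circ f$ is constant. But
$p(f(zh)) = p(f(z)) + p(h)$ for $h \in H(k)$, so $C = p(H(k)) = 0$. Thus $A(k)$
is torsion-free, and $A=0$ by (C).

\smallskip
(b) The generic fiber of $\pi$ has a rational point by (1), and this point
spreads out to a section $s \colon U \to \GL_n$. Then
$U \times_k G \simeq \pi^{-1}(U)$ is open in $\GL_n$. Consequently $G$ is
geometrically reduced, hence smooth, and so $\pi$ is smooth.
\end{proof}

\section{Proof of Theorem~\ref{thm.main2}} \label{sect.main2}

Let $G \subset \GL_n$ be (1)-special, and let $\pi$, $U$ and $s$ be as in
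Proposition~\ref{prop.prelim}(b). Set $X = \GL_n/G$ and $x_0 = \pi(1) \in X(k)$.
The group $\GL_n$ acts on $X$ on the left, and $\pi(g) = g x_0$.

For a $k$-algebra $S$, we say that $x \in X(S)$ \emph{lifts} if $x = \pi(h)$ for
some $h \in \GL_n(S)$. Equivalently, the $G$-torsor $x^*\pi$ is split.
Translating $x$ by an element of $\GL_n(S)$ does not affect this property, and
by (1) every point with values in a field lifts. For an ideal $I \subset S$, we
write $x \equiv y \pmod I$ if $x$ and $y$ have the same image in $X(S/I)$.

The heart of the proof is the following lemma.

\begin{lemma} \label{lem.key}
There is an integer $N \geqslant 1$ with the following property. Let $(R,\m)$ be
a local domain containing $k$, and let $0 \neq a \in \m$. Then every
$x \in X(R)$ with $x \equiv x_0 \pmod{a^N}$ lifts.
\end{lemma}

\begin{proof}
The field $F = k(t)$ is infinite, so the non-empty open subscheme $\pi^{-1}(U)$
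of $\mathbb A^{n^2}$ has an $F$-point. Hence there is a point $u \in U(F)$. Put
$\gamma = s(u) \in \GL_n(F)$, so that $\gamma x_0 = u$. Then
\[ \sigma(y) = \gamma^{-1} s(\gamma y) \]
is a section of $\pi_F$ over the open neighborhood $\gamma^{-1} U_F$ of $x_0$ in
$X_F$, and $\sigma(x_0) = 1$.

Choose an affine open neighborhood $\Spec(B)$ of $x_0$ in $X$, and a principal
open subset $D(Q)$ of $\Spec(B \otimes_k F)$ with
$x_0 \in D(Q) \subset \gamma^{-1} U_F$. After replacing $Q$ by a power and
clearing denominators from $k[t]$, we can write, on $D(Q)$,
\[ \sigma = 1 + \frac{P}{Q}, \qquad P \in \M_n(B[t]), \quad Q \in B[t] . \]
View $P$ and $Q$ as functions on $\Spec(B) \times \mathbb A^1$. Then
$P(x_0,t) = 0$, and $Q(x_0,t)$ is a non-zero polynomial in $k[t]$. Write
$Q(x_0,t) = t^e q(t)$ with $q(0) \neq 0$. We will show that $N = e+1$ works.

Let $R$, $a$ and $x$ be as in the statement. The morphism $x$ sends the closed
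point of $\Spec(R)$ to $x_0$, so it factors through $\Spec(B)$. Since
$x \equiv x_0 \pmod{a^{e+1}}$, we have
\[ P(x,a) \equiv 0 \quad \text{and} \quad
   Q(x,a) \equiv a^e q(a) \pmod{a^{e+1}} . \]
Here $q(a)$ is a unit, because $a \in \m$. Hence $Q(x,a)$ is $a^e$ times a unit,
and
\[ h = 1 + \frac{P(x,a)}{Q(x,a)} \in 1 + a \M_n(R) \subset \GL_n(R) . \]

It remains to check that $\pi(h) = x$. Let $K$ be the fraction field of $R$. The
element $a$ is a non-zero non-unit of $R$, so it is transcendental over $k$, and
$t \mapsto a$ embeds $F$ in $K$. Via this embedding $x$ defines a $K$-point of
$X_F$. That point lies in $D(Q)$ because $Q(x,a) \neq 0$, and $\sigma$ sends it
to $h$. Thus $\pi(h) = x$ in $X(K)$. Since $X$ is separated and $R$ is a domain,
$\pi(h) = x$ in $X(R)$.
\end{proof}

We now prove Theorem~\ref{thm.main2} by induction on $\dim(R)$. Let
$x \in X(R)$. If $\dim(R) = 0$, then $R$ is a field and $x$ lifts. Otherwise,
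let $\m$ be the maximal ideal of $R$ and choose $a \in \m \setminus \m^2$. By
(D) and the induction hypothesis, the image of $x$ in $X(R/aR)$ lifts. Since
$\pi$ is smooth, the infinitesimal lifting property shows that the image of $x$
in $X(R/a^N R)$ lifts as well, say to $\overline g \in \GL_n(R/a^N R)$. Pick a
matrix $g$ over $R$ reducing to $\overline g$. It is invertible because $R$ is
local, and
\[ g^{-1} x \equiv x_0 \pmod{a^N} . \]
By Lemma~\ref{lem.key}, $g^{-1}x$ lifts, and therefore so does $x$. \qed

\section{Proof of Theorem~\ref{thm.main1}} \label{sect.main1}

Fields are local and local rings are semi-local, so only
(1) $\Longrightarrow$ (3) needs an argument. Let $G$ be (1)-special. Using
Proposition~\ref{prop.prelim}(a), embed $G$ in $\GL_n$, and keep the notation of
Section~\ref{sect.main2}.

Since $X$ is smooth, the local ring $\mathcal O_{X,x_0}$ is regular. By
Theorem~\ref{thm.main2}, the canonical point $\Spec(\mathcal O_{X,x_0}) \to X$
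lifts. Spreading out, we see that
\begin{equation} \label{e.section}
\text{$\pi$ has a section over some open neighborhood $V$ of $x_0$ in $X$.}
\end{equation}

Let $T$ be a $G$-torsor over a semi-local $k$-algebra $S$. The induced
$\GL_n$-torsor $T \times^G \GL_n$ corresponds to a projective $S$-module of rank
$n$, so it is split by (E). A splitting gives a $G$-equivariant morphism
$T \to \GL_n$, which descends to a point $x \in X(S)$ with $T \simeq x^*\pi$. We
have to show that $x$ lifts.

Let $J$ be the Jacobson radical of $S$. Then $S/J$ is a finite product of
fields, so the image of $x$ in $X(S/J)$ lifts to some
$\overline g \in \GL_n(S/J)$. Any matrix $g$ over $S$ reducing to $\overline g$
is invertible, and $g^{-1}x \equiv x_0 \pmod J$. The preimage of $V$ under
$g^{-1}x$ is therefore an open subset of $\Spec(S)$ containing all closed
points, so it is the whole of $\Spec(S)$. By~\eqref{e.section}, $g^{-1}x$ lifts.
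Hence $x$ lifts and $T$ is split. \qed

\begin{rmk}
If $U$ has a $k$-point, then~\eqref{e.section} follows at once by translating
$s$. This always happens for infinite $k$, and it is essentially how that case
is treated in~\cite{rt}. Over a finite field a dense open subscheme of $X$ may
have no rational points. Section~\ref{sect.main2} overcomes this difficulty, and
it replaces all of the group-by-group analysis in~\cite[Sections 3 and 5]{rt}.
\end{rmk}

\end{document}
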